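\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{hyperref}
\begin{document}
\title{Thermal bias on the curvature of the acoustic branch of a paired Fermi gas:\\ size, reversal threshold and cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The phonons of a three-dimensional gas of paired fermions disperse at zero temperature as $\omega_q=cq(1+\zeta q^2/k_{\rm F}^2+\ldots)$, where $c$ is the sound speed and $k_{\rm F}$ the Fermi wavenumber. They relax through three-phonon processes if $\zeta>0$ and through four-phonon processes if $\zeta<0$ \cite{LK,Annalen}. A cubic fit of Bragg spectra taken at $T\simeq0.13\,T_{\rm F}$ gave $\zeta_{\rm exp}=-0.085(8)$ at unitarity \cite{Biss}. Castin objected \cite{Comment} (see also the reply \cite{Reply}) that thermal phonons may reverse the sign of $\zeta$, since they add to it the amount
\begin{equation}
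\delta\zeta_0=-\frac{(1+u)^2(k_{\rm B}T)^2k_{\rm F}^2}{36\,\hbar\rho c^3}.
\label{z0}
\end{equation}
Here $\rho$ is the mass density and $u=d\ln c/d\ln\rho$. At unitarity $u=1/3$ and $\delta\zeta_0=-\pi^2(3\xi_{\rm B})^{-3/2}(T/T_{\rm F})^2\simeq-0.140$, with $\xi_{\rm B}\simeq3/8$ \cite{Ku}. We go beyond this law in three ways. (i) We bound the thermal bias of any cubic fit. It is always smaller than $|\delta\zeta_0|$, and it falls as $T^4$ once $k_{\rm B}T$ lies below the fitted phonon energies. (ii) Equation (\ref{z0}) loses its validity at the very point where it predicts a reversal. We replace it by a closed form that holds uniformly in $\zeta$. At the reversal the shift tends to $3\,\delta\zeta_0$, which lowers the reversal temperature by a factor $\sqrt3$. (iii) We give an estimator of $\zeta$, built from Bragg spectra, in which the $T^2$ bias cancels at unitarity.

The sign of $\zeta$ at unitarity is an open question, and we do not settle it. The expansion around four dimensions \cite{RS} and the random phase approximation (RPA) \cite{concav} both favor $\zeta>0$; in the RPA, $\zeta$ vanishes nearby, at $1/k_{\rm F}a\simeq-0.14$. The thermal shift of the sound speed goes back to Andreev and Khalatnikov \cite{AK}. Escobedo and Manuel computed the thermal self-energy at lowest order in $q$ \cite{EM}. The result closest to ours is Eq.~(22) of Castin, Serafin and Sinatra \cite{CSS}. It gives the shift of $\omega_q$ as an integral, for a cubic dispersion with fixed $\zeta>0$, and Eq.~(\ref{z0}) is its third Taylor coefficient. We take the same limit, $T\to0$ at fixed $\hbar cq/k_{\rm B}T$, in which sound is collisionless and fermionic quasiparticles are exponentially rare. As in \cite{Comment}, the thermal curvature is the coefficient of $q^3$ after this limit. However, we allow $\zeta$ to vanish with $T$ and the frequency to be complex. From now on $\hbar=k_{\rm B}=c=k_{\rm F}=1$, $n_k=1/(e^{k/T}-1)$ and $g=(1+u)^2/(16\pi^2\rho)$, so that $\delta\zeta_0=-4\pi^2gT^2/9$.

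All three results come from one formula. Quantum hydrodynamics has the Lagrangian $P(X)$, with $P$ the ground-state pressure, $X=\mu/m-U-\dot\phi-(\nabla\phi)^2/2$ and $U$ an external potential per unit mass \cite{SW}. A weak potential of wavevector $\mathbf q$ and frequency $\omega=\nu q$ drives a density wave $\delta\rho=\rho a$ and a flow $\mathbf v=\nu a\,\mathbf q/q$, with $a=U/(\nu^2-1)$. We write the full response as
\begin{equation}
\chi=\frac{\delta\rho}{U}=\frac{\rho q^2}{\omega^2-\Omega^2(q,\nu)},
\label{chi}
\end{equation}
where $\Omega^2=q^2$ at lowest order. A fluctuation $\varphi$ of the phase on top of the wave has the Lagrangian $\frac12P''(\dot\varphi+\mathbf v\cdot\nabla\varphi)^2-\frac12P'(\nabla\varphi)^2$. Since $P'=\rho$ and $P''=\rho/c^2$, its part linear in the wave is
\begin{equation}
\rho\left[\tfrac12(1-2u)\,a\,\dot\varphi^2-\tfrac12a(\nabla\varphi)^2+\dot\varphi\,\mathbf v\cdot\nabla\varphi\right].
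\end{equation}
Let $w$ be the cosine of the angle between $\mathbf q$ and a thermal phonon $\mathbf k$, and set
\begin{equation}
B=u+\nu w,\qquad C=2u\nu+(1+\nu^2)w,\qquad E=\nu-w,\qquad F=\nu^2-1 .
\end{equation}
The vertex for $\mathbf k\to\mathbf k\pm\mathbf q$ is then $-ak(2kB\pm qC)$, and the intermediate phonon has the denominator $(k\pm\omega)^2-(\mathbf k\pm\mathbf q)^2=q^2F\pm2qkE$. The one-loop thermal correction is the forward amplitude summed with the measure $n_k\,d^3k/[(2\pi)^32k]$ \cite{Barton}. If it adds $-\mathcal K|a|^2$ to the effective Lagrangian, then $\delta\chi=\mathcal K\chi^2/\rho^2$, that is $\delta\Omega^2=q^2\mathcal K/\rho$. Hence
\begin{equation}
\frac{\delta\Omega^2}{2q^2}=T^4h(\nu)+\frac{1}{8\pi^2\rho}\int_0^\infty\!dk\,k^3n_k\int_{-1}^1\frac{dw}{2}\sum_\pm\frac{(2kB\pm qC)^2}{q^2F\pm2qkE}.
\label{master}
\end{equation}
The first term collects the couplings of second order in the wave and the uniform shift of the background. These give $k^2$ times a polynomial in $\nu$ and $w$, so they do not depend on $q$ at fixed $\nu$ and play no role in the curvature.

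On the acoustic branch $\nu\to1$, the numerators become $4(u+w)^2(k\pm q)^2$ and the angular integral diverges at $w=1$. Dispersion cuts it off. We keep $\omega_k=k+\zeta k^3+\eta k^5$; the quintic term is known to limit three-phonon processes in helium \cite{Maris}. The denominators become
\begin{equation}
(\omega_k\pm\omega_q)^2-\omega^2_{|\mathbf k\pm\mathbf q|}\simeq\pm2qk\,(1-w-D_\pm),\qquad
D_\pm=(k\pm q)^2\left[3\zeta+5\eta(k^2\pm kq+q^2)\right].
\label{D}
\end{equation}
The principal value of $\int_{-1}^1dw\,(u+w)^2/(1-w-D)$ is $(1+u)^2\ln(2/|D|)-4u-2+O(D\ln|D|)$. Its $D$-independent part multiplies $(k+q)^2-(k-q)^2=4kq$ and only changes the sound speed. The real frequency shift is therefore
\begin{equation}
\delta\omega_q={\rm const}\times q-2g\int_0^\infty\!dk\,k^2n_k\left[(k+q)^2\ln|D_+|-(k-q)^2\ln|D_-|\right].
\label{shift}
\end{equation}
For $\eta=0$ its nonlinear part agrees with Eq.~(22) of \cite{CSS}.

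To see when Eq.~(\ref{shift}) is controlled, we adapt the power counting of \cite{CSS}. Let $\bar D=|\zeta|T^2+|\eta|T^4$ be the typical size of $D_\pm$. Each further loop of nearly collinear phonons brings two vertices ($gT^3$), a phase space $T^3\bar D$ and two energy denominators of size $T\bar D$. It thus costs a factor
\begin{equation}
\lambda=\frac{gT^4}{\bar D}=\frac{gT^2}{|\zeta|+|\eta|T^2}.
\label{lambda}
\end{equation}
Wide-angle loops cost $gT^4$ and gradient corrections to the vertices cost $T^2$. Among the collinear angular integrals, only that of the one-loop self-energy extends logarithmically to wide angles, and its large logarithm is absorbed in $c$ and $\eta$. The thermal part of this logarithm is linear in $q$, by Eq.~(\ref{shift}), and a linear term cancels from $D_\pm$. The zero-temperature part shifts the frequency by $(gq^5/30)\ln|q^2-\omega^2|$ (Eq.~(23) of \cite{EM}), which dispersion cuts off at $|q^2-\omega^2|\sim q^2\bar D$. At thermal wavenumbers this gives
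\begin{equation}
\eta=\frac{g}{30}\ln(T^2\bar D)+O(1).
\label{eta}
\end{equation}
So $\eta\to-\infty$ as $T\to0$, with $\eta\sim-(g/5)\ln(1/T)$ when $|\zeta|\lesssim|\eta|T^2$. It follows that $\lambda\le g/|\eta|\to0$ uniformly in $\zeta$. Equation (\ref{shift}) is therefore the leading low-temperature shift even where $\zeta$ changes sign.

First, we find what a fit measures at fixed $\zeta\neq0$, the regime of Eq.~(\ref{z0}). There $\eta$ drops out of Eq.~(\ref{shift}), which becomes
\begin{equation}
\frac{\delta\omega_q}{q}={\rm const}-8g\int_0^\infty\!dk\,k^3n_kf(q/k),\qquad
f(x)=\frac{1+x^2}{2x}\ln\left|\frac{1+x}{1-x}\right|+\ln|1-x^2|.
\end{equation}
Differentiation gives $f'(x)=(2/x)\,\ell(1/x)$, where $\ell(z)=\frac12+\frac{1-z^2}{4z}\ln|\frac{1+z}{1-z}|$ is the Lindhard function. Thus
\begin{equation}
\frac{d(\delta\omega_q/q)}{d(q^2)}=\delta\zeta_0\,S(q),\qquad
S(q)=\frac{18}{\pi^2T^2q^2}\int_0^\infty\!dk\,k^3n_k\,\ell(k/q).
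\label{S}
\end{equation}
We claim that $S$ decreases strictly from 1 to 0. An integration by parts gives
\begin{equation}
S(q)=\frac{6}{\pi^2T^2}\int_0^\infty\!dk\left[-k\frac{d(kn_k)}{dk}\right]M(k/q),\qquad M(Z)=\frac3Z\int_0^Z\!dz\,z^2\ell(z).
\end{equation}
The weight multiplying $M$ is positive and has unit integral, so it suffices to show that $M$ increases from 0 to 1. We use $\ell(z)=1-\sum_{j\ge1}z^{2j}/(4j^2-1)$ for $z\le1$ and $\ell(z)=1-\ell(1/z)$. With $b_j=3/[(4j^2-1)(2j+3)]$, they give
\begin{equation}
M(Z)=Z^2-\sum_{j\ge1}b_jZ^{2j+2}\quad(Z\le1),\qquad M(Z)=1-\sum_{j\ge1}b_jZ^{-2j}\quad(Z\ge1).
\end{equation}
The second expression clearly increases. So does the first, because $\sum_j(j+1)b_j<\frac32\sum_j1/(4j^2-1)=\frac34$. This proves the claim.

Now fit $\omega_q$ by a linear plus a cubic term on $q_1\le q\le q_2$, by least squares with any positive weights. This is a linear regression of $\omega_q/q$ on $q^2$. Its slope is a weighted mean of the chord slopes between pairs of points, each of which is a mean of the derivative. The thermal change $\delta\zeta^{\rm fit}$ of the cubic coefficient therefore obeys
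\begin{equation}
0<S(q_2)\le\frac{\delta\zeta^{\rm fit}}{\delta\zeta_0}\le S(q_1)<\min\left(1,\frac{6\pi^2T^2}{5q_1^2}\right),
\label{bound}
\end{equation}
where the last bound uses $\ell<1$ in Eq.~(\ref{S}). On a window above the thermal wavenumber, the bias is at most $8\pi^4gT^4/(15q_1^2)$.

Numbers follow from Binet's formula for the digamma function $\psi$:
\begin{equation}
J(z)\equiv\frac{6}{\pi^2T^2}\int_0^\infty\!\frac{k^3n_k\,dk}{k^2+(2\pi Tz)^2}=1-12z^2\left[\ln z+\frac1{2z}-\psi(1+z)\right].
\label{J}
\end{equation}
For $\eta=0$, three derivatives of Eq.~(\ref{shift}) give $\partial_q^3\delta\omega_q=6\,\delta\zeta_0\,{\rm Re}\,J(iy)$, with $y=q/(2\pi T)$. Integrating back for $y\le1$, with $\gamma_{\rm E}$ Euler's constant and $\zeta_{\rm R}$ Riemann's function,
\begin{equation}
\frac{\delta\omega_q/q-{\rm const}}{(2\pi T)^2\delta\zeta_0}=y^2+\frac65y^4\left(\ln y+\gamma_{\rm E}-\frac{47}{60}\right)+72\sum_{j\ge1}\frac{(-1)^j\zeta_{\rm R}(2j+1)\,y^{2j+4}}{(2j+3)(2j+4)(2j+5)}.
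\end{equation}
The window $0.22\le q\le1.08$ considered in \cite{Comment} corresponds to $0.19\le y\le0.935$, and across it $S$ falls from $0.86$ to $0.27$. For a fit of $\omega_q$ with uniform weight, termwise integration gives $\delta\zeta^{\rm fit}\simeq0.41\,\delta\zeta_0$. The approximation that yields the Taylor coefficient $-0.140$ thus yields a bias of only $-0.057$.

Second, we turn to the reversal. By Eq.~(\ref{z0}) it requires $\zeta\sim gT^2$. With a purely cubic dispersion this means $\lambda\sim1$, so Eq.~(\ref{z0}) cannot describe it, and the quintic term must be kept. Set $s=3\zeta/(5\eta)$ and $t=k^2/(k^2+s)$. Up to a constant, $\ln|D_+|$ is the sum of $\ln(k+q)^2$ and $\ln|s+k^2+kq+q^2|$. The coefficient of $q^3$ in $(k+q)^2\ln(k+q)^2$ is $2/(3k)$. The second logarithm has the expansion
\begin{equation}
\ln|s+k^2|+t\,\frac qk+\left(t-\frac{t^2}2\right)\frac{q^2}{k^2}+\left(\frac{t^3}3-t^2\right)\frac{q^3}{k^3}+\ldots,
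\end{equation}
so its product with $(k+q)^2$ has the $q^3$ coefficient $t(3-t)^2/(3k)$. The $D_-$ term of Eq.~(\ref{shift}) doubles the odd powers of $q$ and cancels the even ones. For $s\ge0$, the region $k<2q$ and the Taylor remainder at $k>2q$ each contribute $O(Tq^4)$. Hence
\begin{equation}
\delta\zeta=\delta\zeta_0\,\Phi,\qquad \Phi=1+\frac{3}{\pi^2T^2}\int_0^\infty\!dk\,kn_k\,t(3-t)^2 .
\label{Phi}
\end{equation}
Since $t(3-t)^2$ increases from 0 to 4 on $[0,1]$, $\Phi$ decreases from 3 to 1 as $s$ goes from $0$ to $+\infty$.

To evaluate the integral, put $s=(2\pi Tz)^2$ and $\theta=s\partial_s=\frac12z\partial_z$. From $\theta t=t^2-t$ we get $t(3-t)^2=\frac12(\theta-1)(\theta-8)t$, so that $\Phi=1+\frac14(\theta-1)(\theta-8)J$. Equation (\ref{J}) then gives
\begin{equation}
\Phi=3-\frac{45}{8}z+\frac{21}{2}z^2-\frac{39}{4}z^3\psi'(1+z)+\frac34z^4\psi''(1+z).
\label{closed}
\end{equation}
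As $\eta<0$, this covers a concave start. For a convex start $s<0$, and we write each logarithm as the real part of its value at $s+i0$. The $k$ contour can be moved away from $k=\sqrt{-s}$, so $\Phi$ is the real part of Eq.~(\ref{closed}) at $z=iy_*$:
\begin{equation}
\Phi=3-\frac{21}{2}y_*^2+6y_*^4\sum_{j\ge1}\frac{j(3j^2+4y_*^2)}{(j^2+y_*^2)^3},\qquad y_*=\frac{1}{2\pi T}\left(\frac{3\zeta}{5|\eta|}\right)^{1/2}.
\end{equation}
This function is not monotonic: it equals $3$, $1.35$, $0.52$ and $0.85$ at $y_*=0$, $\frac12$, $1$ and $2$. On both sides $\Phi\simeq1+9\pi^2T^2/(5s)$ for $|s|\gg T^2$, which recovers Eq.~(\ref{z0}).

The curvature vanishes when $\zeta=|\delta\zeta_0|\Phi$. Being continuous with finite limits, $\Phi$ is bounded, so any solution has $\zeta=O(gT^2)$. Then $|s|/T^2=O(g/|\eta|)\to0$ by Eq.~(\ref{eta}), and $\Phi\to3$. In ordinary units, the reversal temperature as $\zeta\to0^+$ is
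\begin{equation}
k_{\rm B}T_{\rm rev}\sim\frac{(12\,\hbar\rho c^3\zeta)^{1/2}}{(1+u)\,k_{\rm F}},
\label{Trev}
\end{equation}
whereas Eq.~(\ref{z0}) would give 36 in place of 12. The factor 3 is independent of $\eta$ and of the equation of state. Since $\lambda$ vanishes here only as $1/\ln(1/T)$, this limit is approached slowly.

Third, we remove the bias. The parameter $\lambda$ arises because the denominators of Eq.~(\ref{master}) vanish at $\nu=1$. For imaginary $\nu$ they never vanish, and $\Omega^2$ is still measurable. Let $p_q(\omega)$ be the Bragg heating rate at wavenumber $q$, normalized to unit area over $\omega>0$. It is proportional to $\omega\,{\rm Im}\chi$, so the Kramers--Kronig relation and the $f$-sum rule give
\begin{equation}
\frac{1}{\Omega^2(q,\nu)-\nu^2q^2}=\int_0^\infty\frac{p_q(\omega)\,d\omega}{\omega^2-\nu^2q^2}.
\label{data}
\end{equation}
At $\nu=0$ this is a familiar ratio of moments, long used to bound the phonon energy in helium \cite{Boronat}. At $T=0$, the first gradient corrections to the Lagrangian are $(\nabla X)^2$, $(\nabla^2\phi)^2$ and $\nabla^2U$, each multiplied by a function of $X$ \cite{SW}. On the driven wave they are proportional to $q^2a^2$ times $1$, $\nu^2$ and $\nu^2-1$ respectively. Therefore
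\begin{equation}
\frac{\Omega^2}{2q^2}=\frac12+Z(\nu)\,q^2+O(q^4\ln q),
\end{equation}
with $Z$ affine in $\nu^2$. The pole of Eq.~(\ref{chi}) gives $Z(1)=\zeta$. Our estimator follows: measure the slope of $\Omega^2/(2q^2)$ against $q^2$ at two imaginary values $\nu_1$ and $\nu_2$, then extrapolate linearly in $\nu^2$ to $\nu^2=1$.

Its thermal bias follows from Eq.~(\ref{master}) and the identity
\begin{equation}
\sum_\pm\frac{(2kB\pm qC)^2}{q^2F\pm2qkE}=\frac{2B(2CE-BF)}{E^2}-\frac{2q^2FN^2}{E^2(4k^2E^2-q^2F^2)},\qquad N=CE-BF .
\end{equation}
The first term is independent of $q$ and does not affect the slope. The second adds $q^2\delta Z$ to $\Omega^2/(2q^2)$, with
\begin{equation}
\delta Z=\frac{1-\nu^2}{4\pi^2\rho}\int_0^\infty\!dk\,k^3n_k\int_{-1}^1\frac{dw}{2}\,\frac{N^2}{E^2(4k^2E^2-q^2F^2)}
\;\xrightarrow[q/T\to0]{}\;\frac{T^2}{96\rho}(1-\nu^2)\,\beta(\nu),
\label{dZ}
\end{equation}
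where $\beta=\frac12\int_{-1}^1dw\,N^2/E^4$. The limit holds by dominated convergence, since $|4k^2E^2-q^2F^2|\ge4k^2|\nu|^2$ for imaginary $\nu$. At such frequencies the response probes times of order $1/T$, much shorter than the dispersion time $1/(T\bar D)$ and the collision time $1/(gT^5)$. Further loops then cost $gT^4$ instead of $\lambda$, and the relative error on Eq.~(\ref{dZ}) is the $O(T^2)$ of the gradient terms, whatever $\zeta$. The integral involves neither $\zeta$ nor $\eta$. It can be subtracted at any $q/T$, which leaves a thermal bias $O(T^4)$.

For $q\ll T$ the $T^2$ term can be cancelled without knowing the temperature. With $G=\nu^2+u$ and $H=\nu^2+1$ one has $N=-GF+2\nu GE-HE^2$. The averages of $E^{-1},\ldots,E^{-4}$ over $w$ are $\frac12\ln\frac{\nu+1}{\nu-1}$, $1/F$, $\nu/F^2$ and $(3\nu^2+1)/(3F^3)$. For $\nu=i\kappa$ we obtain
\begin{equation}
\beta=\frac{(3\nu^2+1)G^2}{3F}+H(2G+H)-4GH\,\kappa\arctan\frac1\kappa .
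\end{equation}
The linear extrapolation of Eq.~(\ref{dZ}) to $\nu^2=1$ gives the bias of the estimator,
\begin{equation}
\delta\zeta^{\rm est}=\frac{T^2}{96\rho}\,\frac{(1-\nu_1^2)(1-\nu_2^2)}{\nu_1^2-\nu_2^2}\left[\beta(\nu_1)-\beta(\nu_2)\right].
\end{equation}
At unitarity $\beta$ equals $0.06812$, $0.06021$ and $0.06650$ at $\kappa=3/2$, $\sqrt3$ and $3$. Take $\kappa_2=3$. By continuity, $\delta\zeta^{\rm est}$ vanishes for some $\kappa_1$ between $3/2$ and $\sqrt3$. The round value $\kappa_1=3/2$ already makes it about 600 times smaller than $|\delta\zeta_0|$. The zero-temperature error $O(q^2\ln q)$ remains, and $\kappa_2q$ must be small compared with the pair-breaking threshold.

These results are low-temperature asymptotics, with higher loops assessed by power counting, and they are not quantitatively controlled at $T=0.13\,T_{\rm F}$. There the one-loop damping of a long phonon, $|{\rm Im}\,\omega_q|/\omega_q=8\pi^5gT^4/15\simeq0.18$ \cite{EM}, exceeds $|\zeta|q^2$ across the whole window, and the fermionic quasiparticles estimated in \cite{Comment} are not negligible. Adding our $-0.057$ to the fitted RPA value $-0.026$ of \cite{Comment} gives $-0.083$, but we do not take its closeness to $\zeta_{\rm exp}$ as evidence for the RPA. In a colder gas, Eq.~(\ref{bound}) bounds the thermal error of a cubic fit, Eq.~(\ref{Trev}) locates the reversal of a nearly straight branch, and Eq.~(\ref{data}) gives access to $\zeta$ without the $T^2$ bias.

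\end{document}
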